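\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}

\let\epsilon\varepsilon

\begin{document}

\title{Linear sets of norm-attaining functionals\\ and weak compactness of sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Banach space $X$ is reflexive as soon as the norm-attaining functionals on $X^*$ form a vector space. This answers a question of P. Bandyopadhyay and G. Godefroy [J. Convex Anal. 13 (2006), 489--497]. The answer comes from a theorem on sublevel sets. Let $f$ be a proper convex weak$^*$ lower semicontinuous function on $X^*$, and let $U$ be a Mackey-open subset of the domain of its conjugate. If the set of $v\in U$ for which $f-v$ attains its minimum is the trace on $U$ of a linear subspace, then $f-v$ has weakly compact sublevel sets for every $v\in U$. We also treat spaces which need not be duals: if the norm-attaining functionals form a vector space, then a Grothendieck space is reflexive and a separable space has a separable dual.
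\end{abstract}

\section{Introduction}

Our starting point is R. C. James' criterion for weak compactness \cite{James}.

\begin{theorem}\label{thm:James}
A nonempty subset of a Banach space on which every continuous linear functional attains its supremum is relatively weakly compact.
\end{theorem}

J. Saint Raymond \cite{SR} proved a counterpart for sublevel sets of functions, and W. B. Moors \cite{Moors} gave a short proof of it. P. P\'erez-Aros and L. Thibault then showed that a Mackey-open set of linear perturbations is enough \cite[Theorem 3.9]{PT}.

\begin{theorem}\label{thm:PT}
Let $E$ be a complete locally convex space, let $F:E\to\R\cup\{+\infty\}$ be proper, and let $W\subseteq E^*$ be open for the Mackey topology. If $F-\mu$ attains its minimum for every $\mu\in W$, then all sublevel sets of $F-\mu$ are relatively weakly compact for every $\mu\in W$.
\end{theorem}

In both theorems the set of attaining functionals is assumed to be large. Here we assume instead that it is linear. For a Banach space $Z$, let $\NA(Z)$ be the set of functionals in $Z^*$ which attain their norm. This set may be a vector space without $Z$ being reflexive: $\NA(c_0)$ consists of the finitely supported sequences. At the other extreme, it may contain no two-dimensional subspace \cite{Read,Rmoutil,KLMW}. In 2006 Bandyopadhyay and Godefroy asked whether the first phenomenon can occur in a dual space \cite[Question 2.25]{BG}.

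\begin{question}\label{q:BG}
Is there a non-reflexive Banach space $X$ such that $\NA(X^*)$ is a vector space?
\end{question}

They proved that such a space would be weakly sequentially complete \cite[Proposition 2.24]{BG}. The question is recorded as open, with this partial result, at the end of M. Mart\'in's recent paper \cite{Martin}. It is also known that $\NA(Z)$ is not linear when $Z$ is non-reflexive and has the Radon--Nikod\'ym property, since $\NA(Z)$ is then residual (see \cite{BG}). Neither result covers the equivalent norms on $X=\ell_1$.

We answer Question \ref{q:BG} in the negative (Corollary \ref{cor:BG}), as a special case of a theorem on sublevel sets (Theorem \ref{thm:dual}). We then drop the assumption that the space is a dual. If $\NA(Z)$ is a vector space, we show that $Z$ is reflexive when it is a Grothendieck space (Theorem \ref{thm:Groth}), and that $Z^*$ has no proper closed norming subspace when $Z$ is separable (Theorem \ref{thm:sep}). In particular, none of $\ell_\infty$, $L_1[0,1]$ and $C[0,1]$ can be renormed so that the norm-attaining functionals form a vector space.

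The plan comes from \cite{Moors,PT}. There one constructs an auxiliary set on which \emph{every} functional attains its supremum, although only some perturbations of the given function attain their minimum. In \cite{PT} this is done by an inf-convolution which confines the perturbations, followed by a projective map. A proper linear subspace $V$ has no interior, so we need one more step in front of that construction. We find operators into $\ell_\infty$ whose adjoints take all their values in $V$, and we apply Theorem \ref{thm:PT} in $\ell_\infty$. Such operators are provided by maximizing sequences, because all generalized limits of a maximizing sequence attain at one and the same point. For norms, the case of Theorem \ref{thm:PT} that we use is just Theorem \ref{thm:James}.

Generalized limits have long been used in proofs of Theorem \ref{thm:James} (see \cite{Pryce}). The separable case needs a further argument, in which the recursion of James and Simons \cite{James,Simons} alternates with the Br{\o}ndsted--Rockafellar theorem.

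\section{Notation and preliminaries}

All Banach spaces are real. A complex space has the same norm-attaining functionals as its underlying real space, up to taking real parts, so our results on the linearity of $\NA$ cover complex spaces too. We write $B_Z$ and $S_Z$ for the closed unit ball and the unit sphere of $Z$, and we regard $Z$ as a subspace of $Z^{**}$. The indicator function $\delta_A$ equals $0$ on $A$ and $+\infty$ elsewhere. A subspace $Y\subseteq Z^*$ is \emph{norming} if $\|z\|=\sup_{y\in B_Y}\langle y,z\rangle$ for all $z\in Z$. Equivalently, $B_Y$ is weak$^*$ dense in $B_{Z^*}$. The space $Z$ is a \emph{Grothendieck space} if weak$^*$ convergent sequences in $Z^*$ converge weakly. Standard facts on Banach spaces can be found in \cite{Diestel,FHHMZ}.

The \emph{Mackey topology} on $Z^*$ has as basic neighborhoods of zero the polars
$$K^\circ:=\{v\in Z^*:\langle v,z\rangle\le 1\ \text{for all } z\in K\}$$
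of the weakly compact circled convex sets $K\subseteq Z$. It lies between the weak$^*$ and the norm topologies, and a convex set has the same closure for the Mackey and weak$^*$ topologies.

Let $f:Z\to\R\cup\{+\infty\}$ be \emph{proper}, that is, $\dom f:=\{f<+\infty\}\neq\emptyset$. We put
\begin{gather*}
\lev_f(\gamma):=\{z\in Z:f(z)\le\gamma\},\qquad
f^*(v):=\sup_{z\in Z}\big(\langle v,z\rangle-f(z)\big)\quad(v\in Z^*),\\
\partial f(z):=\{v\in Z^*:f(z)+f^*(v)\le\langle v,z\rangle\},\\
M(f):=\{v\in Z^*: f-v\text{ attains its minimum}\}=\bigcup_{z\in Z}\partial f(z).
\end{gather*}
Thus $\NA(Z)=M(\delta_{B_Z})$. The inf-convolution is $(f\square g)(z):=\inf_{y}\big(f(y)+g(z-y)\big)$. For the calculus of conjugates we refer to \cite{Zalinescu}. We shall use the Br{\o}ndsted--Rockafellar theorem \cite{BR} in the following form.

\begin{theorem}\label{thm:BR}
Let $f$ be a proper lower semicontinuous convex function on a Banach space $Z$, and let $\epsilon>0$. If $f(z)+f^*(v)\le\langle v,z\rangle+\epsilon^2$, then there are $z'\in Z$ and $v'\in\partial f(z')$ with $\|z'-z\|\le\epsilon$ and $\|v'-v\|\le\epsilon$.
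\end{theorem}

In particular $M(f)$ is norm dense in $\dom f^*$, and $\NA(Z)$ is norm dense in $Z^*$.

A \emph{mean} is a positive functional $m\in\ell_\infty^*$ which vanishes on $c_0$ and satisfies $m(1,1,\dots)=1$. Then $\liminf_n a_n\le m(a)\le\limsup_n a_n$ for all $a\in\ell_\infty$. From $\ell_\infty^*=\ell_1\oplus c_0^\perp$ and the Jordan decomposition in $c_0^\perp=(\ell_\infty/c_0)^*$ we get
\begin{equation}\label{eq:decomp}
\ell_\infty^*=\{a+s\,m_1-t\,m_2:\ a\in\ell_1,\ s,t\ge0,\ m_1,m_2\text{ means}\}.
\end{equation}
With a bounded sequence $(v_n)$ in $Z^*$ we associate the operator
\begin{equation}\label{eq:S}
S:Z\to\ell_\infty,\qquad Sz:=(\langle v_n,z\rangle)_{n\ge1}.
\end{equation}
For $a\in\ell_1$ one has $S^*a=\sum_n a_nv_n$. The functionals $S^*m$, where $m$ is a mean, are the \emph{generalized limits} of $(v_n)$. A proper weak$^*$ lower semicontinuous convex function $h$ on $Z^*$ is a supremum of weak$^*$ continuous affine functions. Hence every generalized limit $w$ of $(v_n)$ satisfies
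\begin{equation}\label{eq:Jensen}
h(w)\le\limsup_n h(v_n).
\end{equation}

\section{Main results}

We begin with the basic result, Theorem \ref{thm:basic}, which extends Theorem \ref{thm:PT} to perturbations lying in a linear subspace. It gives weak compactness only along certain sequences of functionals, which we now single out.

\begin{definition}\label{def:class}
Let $V$ be a linear subspace of $Z^*$, not necessarily closed. We denote by $\mathcal S(V)$ the class of bounded sequences $(v_n)$ in $Z^*$ such that
\begin{enumerate}[label={(\roman*)}]
\item $\sum_n a_nv_n\in V$ for every $a\in\ell_1$;
\item every generalized limit of $(v_n)$ belongs to $V$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:basic}
Let $f:Z\to\R\cup\{+\infty\}$ be a proper function on a Banach space. Let $U\subseteq Z^*$ be a Mackey-open set containing $0$, and let $V\subseteq Z^*$ be a linear subspace with $V\cap U\subseteq M(f)$. Let $(v_n)\in\mathcal S(V)$, let $S$ be given by \eqref{eq:S}, and let $\gamma\in\R$. Then $S(\lev_f(\gamma))$ is relatively weakly compact in $\ell_\infty$. Consequently, for every sequence $(z_k)$ in $\lev_f(\gamma)$,
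\begin{equation}\label{eq:double}
\lim_k\lim_n\langle v_n,z_k\rangle=\lim_n\lim_k\langle v_n,z_k\rangle
\end{equation}
whenever all these limits exist.
\end{theorem}

\begin{proof}
Since $0\in M(f)$, the function $f$ is bounded from below. Hence
$$F(a):=\inf\{f(z):Sz=a\}\qquad(\inf\emptyset:=+\infty)$$
defines a proper function $F:\ell_\infty\to\R\cup\{+\infty\}$.

If $K\subseteq Z$ is weakly compact, circled and convex, then so is $S(K)$, and $S^*(S(K)^\circ)\subseteq K^\circ$. So $S^*$ is continuous for the Mackey topologies, and $W:=(S^*)^{-1}(U)$ is a Mackey-open subset of $\ell_\infty^*$ containing $0$. By \eqref{eq:decomp} and Definition \ref{def:class} we have $S^*(\ell_\infty^*)\subseteq V$. Therefore $S^*(W)\subseteq V\cap U\subseteq M(f)$.

Let $\mu\in W$ and let $\bar z$ minimize $f-S^*\mu$. Whenever $Sz=a$,
$$f(z)-\langle\mu,a\rangle\ge f(\bar z)-\langle\mu,S\bar z\rangle\ge F(S\bar z)-\langle\mu,S\bar z\rangle .$$
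Taking the infimum over such $z$ shows that $S\bar z$ minimizes $F-\mu$. By Theorem \ref{thm:PT}, the set $\lev_F(\gamma)$ is relatively weakly compact, and it contains $S(\lev_f(\gamma))$.

To obtain \eqref{eq:double}, take a weak cluster point $a$ of $(Sz_k)$ and a mean $m$. We have $a_n=\lim_k\langle v_n,z_k\rangle$, so the right-hand side equals $m(a)$. The left-hand side is $\lim_k m(Sz_k)$, which also equals $m(a)$.
\end{proof}

In a dual space $Z=X^*$ we shall find members of $\mathcal S(V)$ inside $X$. The next lemma supplies them. The inf-convolution in its proof serves to keep the approximating points bounded.

\begin{lemma}\label{lem:approx}
Let $f$ be a proper convex weak$^*$ lower semicontinuous function on $X^*$, with conjugate $f^*$ on $X^{**}$. Suppose that $0\in\dom f^*$. Then, for all $v\in\dom f^*$ and $\epsilon>0$, the point $v$ lies in the Mackey closure of
$$D:=\{x\in X:\ \|x\|\le\|v\|+1,\ f^*(x)\le f^*(v)+\epsilon\}.$$
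\end{lemma}

\begin{proof}
Let $g$ be the restriction of $f^*$ to $X$. By the Fenchel--Moreau theorem, $g^*=f$. Put $R:=\|v\|+1$ and $g_R:=g+\delta_{RB_X}$. Since $\delta_{RB_X}$ is continuous at $0\in\dom g$, we have $g_R^*=f\square(R\|\cdot\|)$. Hence, on $X^{**}$,
$$g_R^{**}=f^*+\delta_{RB_{X^{**}}},$$
and so $g_R^{**}(v)=f^*(v)$. The epigraph of $g_R^{**}$ is the weak$^*$ closure in $X^{**}\times\R$ of the epigraph of $g_R$. Thus $(v,f^*(v))$ is the limit of a net $(x_i,r_i)$ with $g_R(x_i)\le r_i$, and eventually $x_i\in D$. So $v$ is in the weak$^*$ closure of the convex set $D$, which is also its Mackey closure.
\end{proof}

We can now show that, for conjugate functions, the inclusion required in Theorem \ref{thm:PT} may be replaced by linearity.

\begin{theorem}\label{thm:dual}
Let $X$ be a Banach space and let $f$ be a proper convex weak$^*$ lower semicontinuous function on $X^*$. Let $U\subseteq X^{**}$ be a nonempty Mackey-open set contained in $\dom f^*$. The following are equivalent:
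\begin{enumerate}[label={(\alph*)}]
\item $M(f)\cap U=V\cap U$ for some linear subspace $V$ of $X^{**}$;
\item $\lev_{f-v}(\gamma)$ is weakly compact for all $v\in U$ and $\gamma\in\R$;
\item $U\subseteq M(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are clear. Assume (a).

\textbf{Step 1: reduction.} The set $U$ is norm open, so $f^*$ is norm continuous on $U$. Given $v\in U$, there are $r>0$ and $c\in\R$ with $f^*\le c$ on $v+rB_{X^{**}}$. This gives
$$f(z)-\langle v,z\rangle\ge r\|z\|-c\qquad(z\in X^*),$$
so the sublevel sets of $f-v$ are bounded. For $v\in X\cap U$ they are also weak$^*$ closed, hence weak$^*$ compact, and so $v\in M(f)$. Thus $X\cap U\subseteq V$. Since $X$ is Mackey dense in $X^{**}$, the set $X\cap U$ is a nonempty open subset of $X$. It follows that
$$X\subseteq V.$$
Choose $x_0\in X\cap U$. Replacing $f$ by $f-x_0$ and $U$ by $U-x_0$ preserves (a) with the same $V$. So we may assume that $0\in U$.

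Fix $\gamma$ such that the weak$^*$ compact set $L:=\lev_f(\gamma)$ is nonempty. Let $H$ be the space of all $v\in X^{**}$ whose restriction to $L$ is weak$^*$ continuous. As $L$ is bounded, $H$ is norm closed.

\textbf{Step 2: $M(f)\cap U\subseteq H$.} Let $v\in U$ and $\bar z\in X^*$ satisfy $v\in\partial f(\bar z)$, and suppose that $v\notin H$. Then there are $z\in L$ and $\epsilon>0$ such that $z$ lies in the weak$^*$ closure of
$$L_\epsilon:=\{y\in L:|\langle v,y-z\rangle|\ge\epsilon\}.$$
Take a weakly compact circled convex set $K\subseteq X^*$ with $v+K^\circ\subseteq U$. We choose $x_1,z_1,x_2,z_2,\dots$ in this order. By Lemma \ref{lem:approx} we can take $x_n\in X\cap(v+K^\circ)$ such that $\|x_n\|\le\|v\|+1$ and
\begin{equation}\label{eq:xn}
f^*(x_n)\le f^*(v)+\tfrac1n,\qquad
|\langle x_n-v,y\rangle|\le\tfrac1n\quad\text{for }y\in\{\bar z,z,z_1,\dots,z_{n-1}\}.
\end{equation}
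Then we take $z_n\in L_\epsilon$ such that
\begin{equation}\label{eq:zn}
|\langle x_j,z_n-z\rangle|\le\tfrac1n\quad\text{for }j\le n.
\end{equation}

We claim that $(x_n)\in\mathcal S(V)$. Condition (i) holds because $X$ is complete and $X\subseteq V$. Let $w$ be a generalized limit of $(x_n)$. By \eqref{eq:Jensen} and \eqref{eq:xn},
$$w\in v+K^\circ\subseteq U,\qquad f^*(w)\le f^*(v),\qquad\langle w,\bar z\rangle=\langle v,\bar z\rangle .$$
Hence $f(\bar z)+f^*(w)\le\langle w,\bar z\rangle$, that is, $w\in\partial f(\bar z)$. So $w\in M(f)\cap U\subseteq V$, which is (ii).

Pass to a subsequence of $(z_k)$ along which $\langle v,z_k\rangle$ converges. By \eqref{eq:xn} and \eqref{eq:zn},
$$\lim_k\lim_n\langle x_n,z_k\rangle=\lim_k\langle v,z_k\rangle,\qquad
\lim_n\lim_k\langle x_n,z_k\rangle=\lim_n\langle x_n,z\rangle=\langle v,z\rangle .$$
These two numbers differ by at least $\epsilon$, since $z_k\in L_\epsilon$. This contradicts Theorem \ref{thm:basic}, applied with $Z=X^*$.

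\textbf{Step 3: conclusion.} By Theorem \ref{thm:BR}, the set $M(f)\cap U$ is norm dense in $U$. So the closed subspace $H$ contains the open set $U$, and $H=X^{**}$. The weak and weak$^*$ topologies therefore agree on $L$, and $L$ is weakly compact. Finally, for $v\in U$, each sublevel set of $f-v$ is closed, convex and bounded. Being bounded, it is contained in a sublevel set of $f$. Hence it is weakly compact.
\end{proof}

The following corollary answers Question \ref{q:BG}.

\begin{corollary}\label{cor:BG}
A Banach space $X$ is reflexive if and only if $\NA(X^*)$ is a vector space. More generally, a nonempty weak$^*$ compact convex set $C\subseteq X^*$ is weakly compact if and only if the elements of $X^{**}$ attaining their supremum on $C$ form a vector space.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:dual} with $f=\delta_C$ and $U=X^{**}$. For the first statement take $C=B_{X^*}$.
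\end{proof}

We turn to spaces which need not be duals. For $x\in S_Z$ put $J(x):=\{v\in B_{Z^*}:\langle v,x\rangle=1\}$. These faces are a second source of sequences for Theorem \ref{thm:basic}.

\begin{lemma}\label{lem:faces}
Suppose that $\NA(Z)$ is a vector space, and let $x\in S_Z$. Then $J(x)$ is weakly compact. Moreover, every sequence $(v_n)$ in $B_{Z^*}$ with $\langle v_n,x\rangle\to1$ has a weak$^*$ convergent subsequence.
\end{lemma}

\begin{proof}
Consider first a sequence $(v_n)$ in $J(x)$. Its generalized limits lie in $J(x)$. For $a\in\ell_1$, the sums $\sum_n a_n^+v_n$ and $\sum_n a_n^-v_n$ are nonnegative multiples of elements of $J(x)$. So $(v_n)\in\mathcal S(\NA(Z))$. By Theorem \ref{thm:basic} with $f=\delta_{B_Z}$ and $U=Z^*$, the operator $S$ in \eqref{eq:S} is weakly compact. By Gantmacher's theorem so is $S^*$, which maps the $n$-th unit vector of $\ell_1$ to $v_n$. Thus $(v_n)$ is relatively weakly compact. By Eberlein's theorem, the closed convex set $J(x)$ is weakly compact.

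Now let $(v_n)$ be as in the second statement, and let $\Lambda$ be the set of its weak$^*$ cluster points. It is a nonempty weak$^*$ closed subset of $J(x)$, so it is weakly compact and the two topologies agree on it. Every nonempty weakly compact set has nonempty relatively weakly open subsets of arbitrarily small norm diameter \cite{Namioka}. Given $\epsilon>0$, we can therefore find a weak$^*$ open set $O$ which meets $\Lambda$ and whose weak$^*$ closure meets $\Lambda$ in a set of diameter at most $\epsilon$. The terms of $(v_n)$ lying in $O$ form a subsequence whose set of cluster points has diameter at most $\epsilon$. Repeating this with $\epsilon\to0$ and diagonalizing gives a subsequence with a single weak$^*$ cluster point. That subsequence converges.
\end{proof}

\begin{theorem}\label{thm:Groth}
If $Z$ is a Grothendieck space and $\NA(Z)$ is a vector space, then $Z$ is reflexive.
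\end{theorem}

\begin{proof}
We first show that every separable closed subspace $Z_0$ of $Z$ has a separable dual, arguing as for upper semicontinuous duality mappings in \cite{CP}. Let $D$ be a countable weak$^*$ dense subset of $B_{Z_0^*}$. Let $y\in S_{Z_0^*}$ attain its norm at $x\in S_{Z_0}$, and take $y_n\in D$ converging weak$^*$ to $y$. Extend each $y_n$ to some $v_n\in B_{Z^*}$. Since $\langle v_n,x\rangle\to1$, Lemma \ref{lem:faces} gives a weak$^*$ convergent subsequence of $(v_n)$, and this subsequence converges weakly. Restricting to $Z_0$, we see that $y$ is in the norm closed linear span of $D$. As $\NA(Z_0)$ is dense, $Z_0^*$ is separable.

When all separable subspaces of $Z$ have separable duals, $B_{Z^*}$ is weak$^*$ sequentially compact (see \cite[Chapter XIII]{Diestel}). By the Grothendieck property it is then weakly sequentially compact, so $Z$ is reflexive.
\end{proof}

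In the proof of Theorem \ref{thm:dual}, the sums $\sum_n a_nx_n$ attained their minimum automatically, because $X$ is a predual. A general norming subspace need not have this property. For separable spaces we can restore it by correcting each partial sum with Theorem \ref{thm:BR}.

\begin{theorem}\label{thm:sep}
Let $Z$ be a separable Banach space and let $Y$ be a closed norming subspace of $Z^*$. For every $p\in\NA(Z)\setminus Y$ with $\|p\|=1$, there is $q\in\NA(Z)$ such that $q-2p\notin\NA(Z)$. In particular, if $\NA(Z)$ is a vector space, then $Y=Z^*$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and the density of $\NA(Z)$. Put
$$\eta:=\tfrac18\dist(p,Y)\in\big(0,\tfrac18\big],\qquad\epsilon_k:=4^{-k}\eta\quad(k\ge1).$$
Let $d$ be a metric for the weak$^*$ topology of $B_{Z^*}$. For $q\neq0$ write $\hat q:=q/\|q\|$.

\textbf{Step 1: the recursion.} Set $q_0:=p$ and $W_0:=Z^*$, and take $x_0\in B_Z$ with $\langle p,x_0\rangle=1$. For $k\ge1$ we construct $x_k\in B_Z$, $q_k\in Z^*$, $y_k\in B_Y$ and a convex weak$^*$ open set $W_k\subseteq W_{k-1}$. With the notation
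$$u_k:=q_k-(2-2^{-k})p,\qquad\Phi_k(y):=\|u_{k-1}+2^{1-k}(y-p)\|,$$
they will satisfy:
\begin{enumerate}[label={(\arabic*$^\circ$)}]
\item $\langle q_k,x_k\rangle=\|q_k\|$ and $\|x_k-x_{k-1}\|\le2^{-k}$;
\item $e_k:=q_k-q_{k-1}-2^{-k}y_k$ has norm at most $\epsilon_k$, and $\big|\|q_k\|-\|q_{k-1}\|-2^{-k}\big|\le\epsilon_k$;
\item $y_k,\hat q_k\in W_k$, and $W_k\cap B_{Z^*}$ has $d$-diameter at most $2^{-k}$;
\item $\Phi_k(y_k)\le\Phi_k(y)+\epsilon_k$ for all $y\in W_k\cap B_Y$.
\end{enumerate}
Condition (2$^\circ$) gives $\|q_k\|\ge1$, so $\hat q_k$ is defined.

Suppose that stage $k-1$ is done, and put
$$\lambda:=\sup_W\ \inf\{\Phi_k(y):y\in W\cap B_Y\},$$
where $W$ runs over the convex weak$^*$ open neighborhoods of $\hat q_{k-1}$. Since $Y$ is norming, each $W\cap B_Y$ is nonempty, so $\lambda$ is finite. Choose such a neighborhood $W_k\subseteq W_{k-1}$ with the diameter required in (3$^\circ$) and with $\Phi_k>\lambda-\epsilon_k/2$ on $W_k\cap B_Y$. By the definition of $\lambda$ and metrizability, there is a sequence $(y^i)_i$ in $W_k\cap B_Y$ converging weak$^*$ to $\hat q_{k-1}$, with $\Phi_k(y^i)<\lambda+\epsilon_k/2$ for all $i$. Each $y^i$ then satisfies the inequality in (4$^\circ$).

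Put $b^i:=q_{k-1}+2^{-k}y^i$ and $\rho:=\|q_{k-1}\|+2^{-k}$. Then $\|b^i\|\le\rho$, and $b^i\to\rho\,\hat q_{k-1}$ in the weak$^*$ topology. In particular $\langle b^i,x_{k-1}\rangle\to\rho$. Hence $\|b^i\|\to\rho$ and $\|b^i\|-\langle b^i,x_{k-1}\rangle\to0$. Theorem \ref{thm:BR} for $\delta_{B_Z}$ gives $x^i\in B_Z$ and $q^i\in Z^*$ with
$$\langle q^i,x^i\rangle=\|q^i\|,\qquad\|x^i-x_{k-1}\|\to0,\qquad\|q^i-b^i\|\to0 .$$
It follows that $\|q^i\|\to\rho$ and that $q^i/\|q^i\|$ converges weak$^*$ to $\hat q_{k-1}\in W_k$. So for large $i$ the triple $(x_k,q_k,y_k):=(x^i,q^i,y^i)$ satisfies (1$^\circ$)--(4$^\circ$).

\textbf{Step 2: passage to the limit.} By (1$^\circ$) and (2$^\circ$), the sequences $(x_k)$ and $(q_k)$ converge in norm to some $x\in B_Z$ and $q\in Z^*$, with $\langle q,x\rangle=\|q\|$. Thus $q\in\NA(Z)$. Since $\sum_k\epsilon_k=\eta/3$, we also have
\begin{equation}\label{eq:normq}
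\big|\|q\|-2\big|\le\eta/3 .
\end{equation}
By (3$^\circ$), $y_k\to\hat q$ in the weak$^*$ topology. Put
$$u:=q-2p=\lim_k u_k,\qquad\bar y_k:=\sum_{j\ge k}2^{k-1-j}y_j .$$
Each $\bar y_k$ lies in the norm closure of the convex set $W_k\cap B_Y$, and $\bar y_k\to\hat q$ in the weak$^*$ topology. We have $u_0=0$ and $u_k=u_{k-1}+2^{-k}(y_k-p)+e_k$. Summing gives
\begin{equation}\label{eq:tail}
u=u_{k-1}+2^{1-k}(\bar y_k-p)+\sum_{j\ge k}e_j\qquad(k\ge1).
\end{equation}
Since $\bar y_1\in Y$, the case $k=1$ yields
\begin{equation}\label{eq:lower}
\|u\|\ge\dist(p,Y)-\eta/3>7\eta .
\end{equation}

\textbf{Step 3: the partial sums.} By (4$^\circ$), the norm continuity of $\Phi_k$ and \eqref{eq:tail},
$$\Phi_k(y_k)\le\Phi_k(\bar y_k)+\epsilon_k\le\|u\|+3\epsilon_k .$$
Since $u_k=\frac12u_{k-1}+\frac12\big(u_{k-1}+2^{1-k}(y_k-p)\big)+e_k$, we deduce that
$$\|u_k\|\le\tfrac12\|u_{k-1}\|+\tfrac12\|u\|+3\epsilon_k .$$
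Thus the numbers $\alpha_k:=2^k(\|u\|-\|u_k\|)$ satisfy $\alpha_0=\|u\|$ and $\alpha_k\ge\alpha_{k-1}-3\cdot2^{-k}\eta$. Therefore
\begin{equation}\label{eq:gap}
2^k(\|u\|-\|u_k\|)\ge\|u\|-3\eta\qquad(k\ge0).
\end{equation}

\textbf{Step 4: $u$ does not attain its norm.} Suppose that $\langle u,z\rangle=\|u\|$ for some $z\in B_Z$. By \eqref{eq:gap} and \eqref{eq:tail},
$$\|u\|-3\eta\le2^k\langle u-u_k,z\rangle\le\langle\bar y_{k+1}-p,z\rangle+2^k\sum_{j>k}\epsilon_j .$$
Letting $k\to\infty$, we obtain $\|u\|-3\eta\le\|\hat q-p\|$. On the other hand $\hat q-p=\frac12u+(\hat q-\frac12q)$, and $\|\hat q-\frac12q\|\le\eta/6$ by \eqref{eq:normq}. Hence $\|u\|-3\eta\le\frac12\|u\|+\eta/6$, which gives $\|u\|<7\eta$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:sep}
Suppose that $\NA(Z)$ is a vector space.
\begin{enumerate}[label={(\alph*)}]
\item If $Z$ is separable, then $Z^*$ is separable.
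\item If $Z$ is separable and is the range of a contractive projection on $Z^{**}$, then $Z$ is reflexive.
\item If $Z$ is weakly compactly generated, then $Z$ is an Asplund space, that is, all its separable subspaces have separable duals.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Theorem \ref{thm:sep} to the closed linear span of a countable weak$^*$ dense subset of $B_{Z^*}$.

(b) Suppose that the projection has a nonzero element $\xi$ in its kernel. Then $\|z+t\xi\|\ge\|z\|$ for all $z\in Z$ and $t\in\R$. The norm of $z$ as a functional on $Y:=\ker\xi\subseteq Z^*$ is $\dist(z,\R\xi)=\|z\|$. So $Y$ is a proper closed norming subspace, contrary to Theorem \ref{thm:sep}.

(c) Every separable subspace of $Z$ is contained in the separable range $Z_1$ of a contractive projection $P$ on $Z$ \cite{AL}. A functional $y\in Z_1^*$ attains its norm if and only if $y\circ P$ does. So $\NA(Z_1)$ is a vector space, and (a) applies to $Z_1$.
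\end{proof}

The next two examples show that Theorem \ref{thm:dual} needs both the weak$^*$ lower semicontinuity and the Mackey topology.

\begin{example}{\rm
Let $X=\ell_1$ and let $f$ be the indicator function of $B_{c_0}\subseteq\ell_\infty=X^*$. This function is convex and norm lower semicontinuous. If $c_{00}$ denotes the space of finitely supported sequences, then $M(f)=c_{00}+c_0^\perp$, which is a vector space. Yet $B_{c_0}$ is not weakly compact.}\hfill$\square$
\end{example}

\begin{example}{\rm
As in \cite{PT}, let $f$ be the norm of a non-reflexive space $X^*$, and let $U$ be the open unit ball of $X^{**}$. Then $U$ is norm open and $U\subseteq M(f)$, but $\lev_f(1)=B_{X^*}$ is not weakly compact.}\hfill$\square$
\end{example}

We finish with the classical spaces. Theorem \ref{thm:Groth} and Corollary \ref{cor:sep}(a) apply to every equivalent norm, so they give isomorphic obstructions. For $C(K)$ spaces with $K$ metrizable, the obstruction in Corollary \ref{cor:sep}(a) turns out to be the only one. The weighted norm used below is of a kind familiar from polyhedral renormings (see \cite{Fonf}).

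\begin{corollary}
No equivalent norm on $\ell_\infty$ or on $L_1[0,1]$ makes the norm-attaining functionals a vector space. For a compact metric space $K$, the space $C(K)$ has such a norm if and only if $K$ is countable.
\end{corollary}

\begin{proof}
The space $\ell_\infty$ is a non-reflexive Grothendieck space. The spaces $L_1[0,1]$ and $C(K)$, for $K$ uncountable, are separable with non-separable duals. This proves the negative statements.

The case of finite $K$ is trivial. Let $K=\{t_1,t_2,\dots\}$ with distinct points $t_n$, and put
$$\tnorm{x}:=\sup_n\,(1+\tfrac1n)|x(t_n)|\qquad(x\in C(K)).$$
We show that the norm-attaining functionals are exactly the finitely supported measures.

If $x\ne0$, then $\tnorm{x}>\|x\|_\infty$, so $(1+\frac1N)\|x\|_\infty<\tnorm{x}$ for some $N$. If $y$ vanishes at $t_1,\dots,t_N$, then $\tnorm{x+sy}=\tnorm{x}$ for small $|s|$. A functional attaining its norm at $x/\tnorm{x}$ must vanish on all such $y$. It is therefore supported by $\{t_1,\dots,t_N\}$.

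Conversely, the functional $y\mapsto\sum_{n\le N}a_ny(t_n)$ has norm at most $\sum_{n\le N}\frac{n}{n+1}|a_n|$. As $K$ is countable, the points $t_1,\dots,t_N$ have pairwise disjoint clopen neighborhoods $O_1,\dots,O_N$. Put
$$x:=\sum_{n\le N}\tfrac{n}{n+1}\operatorname{sign}(a_n)\,\mathbf 1_{O_n}.$$
Since $t_m\in O_n$ implies $m\ge n$, we have $\tnorm{x}\le1$. The bound on the norm is attained at $x$.
\end{proof}

We do not know whether Corollary \ref{cor:sep}(c) holds for every Banach space.

\end{document}
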